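\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\one}{\mathbf{1}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\jet}{\mathrm{jet}}

\title{The zonoid section of an arbitrary $C^1$ random field}
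\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach a zonoid section to every $C^1$ random field $X\colon M\to\R^k$, with no assumption on its law. This extends a construction of Mathis and Stecconi. The length of the section is the density of the absolutely continuous part of the expected volume of the regular zero set, and the pull-back and wedge rules hold without transversality. The resulting Kac-Rice formula accounts for the whole zero set as soon as $\liminf_{\eps\to0}\eps^{-k}\PP\{|X(p)|\le\eps\}$ is finite at each point $p$. Neither continuity nor uniformity in $p$ is needed. We also determine when the section can be computed from the law of the first jet. A moment of order $k$ of the first two derivatives suffices, and no smaller order does.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
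Let $M$ be a Riemannian manifold of dimension $m$, let $1\le k\le m$ and set $d=m-k$. Consider a random $C^1$ map $X\colon M\to\R^k$ with zero set $Z$. Mathis and Stecconi \cite{MS} showed that the expected volume of $Z$ and the expected current of integration over $Z$ are encoded in a field of zonoids, the \emph{zonoid section}
\begin{equation}\label{eq:classical}
p\longmapsto \rho_{X(p)}(0)\,\EE\left\{[0,d_pX^1\wedge\dots\wedge d_pX^k]\ \middle|\ X(p)=0\right\}\subset\Lambda^kT_p^*M .
\end{equation}
They also showed that preimages correspond to pull-backs, and independent intersections to wedge products. Their fields satisfy the \emph{z-KROK} hypotheses. These ask that $0$ be almost surely a regular value. They also ask that the density $\rho_{X(p)}(x)$, and the conditional law of the whole field given $X(p)=x$ weighted by the Jacobian, be jointly continuous in $(p,x)$ at $x=0$. Our purpose is to remove these hypotheses.

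\subsubsection{Earlier work}
The length of \eqref{eq:classical} is the Kac-Rice density. At \emph{almost every} level, the Kac-Rice formula follows from the coarea formula under very mild assumptions \cite{Br,GH,Za}. The difficulty is to prove it at a prescribed level. For non-Gaussian fields this is done under various regularity conditions in \cite{Marcus,AADLM} for one parameter, and in \cite[Theorem 11.2.1]{AT}, \cite[Theorem 6.7]{AW} and \cite{St,MS} for several.

The most general result we know is that of Armentano, Aza\"is and Le\'on \cite[Theorem 2.1]{AAL}. They do not need $0$ to be a regular value. They assume that, for $x$ near $0$, the density $\rho_{X(p)}(x)$ is continuous in $x$ and bounded locally uniformly in $p$, and that the conditional law of $X$ given $X(p)=x$ is weakly continuous in $x$. Theorem~\ref{thm:A} below contains their theorem, as well as \cite[Theorem A]{MS}; see Appendix~\ref{app}.

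\subsection{Main results}

\subsubsection{Expected volume and current}
Write $\F=C^1(M,\R^k)$, and let $b_k$ be the volume of the unit ball of $\R^k$. For $p\in M$ and $\eps>0$ consider the \emph{window measure} on $\F$ and the lower density
\begin{equation}\label{eq:window}
\nu_{p,\eps}(B)=\frac{\PP\{X\in B,\ |X(p)|\le\eps\}}{b_k\eps^k},\qquad
\rho_X(p)=\liminf_{\eps\to0}\nu_{p,\eps}(\F).
\end{equation}
There is always a largest Borel measure that is bounded, on each open set $U\subset\F$, by
\[
\tau_p(U)=\liminf_{\eps\to0}\nu_{p,\eps}(U).
\]
Call a pair $(p,f)\in M\times \F$ \emph{ordinary} if $\tau_p(U)<\infty$ for some open $U\ni f$. Let $\nu_p$ be the restriction of that largest measure to the set of $f$ for which $(p,f)$ is ordinary. It is our substitute for $\rho_{X(p)}(0)\,\PP\{X\in\cdot\,|X(p)=0\}$, and we define
\begin{equation}\label{eq:zeta}
\zeta_X(p)=\int_\F[0,d_pf^1\wedge\dots\wedge d_pf^k]\,d\nu_p(f).
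\end{equation}
This makes sense for every $X$ and at every $p$. For z-KROK fields it equals \eqref{eq:classical} at every $p$.

Let $Z^{\reg}\subset Z$ be the set of zeros at which $d_pX$ is surjective, and let $Z^{\ord}\subset Z$ be the set of zeros $p$ such that $(p,X)$ is ordinary. We write $\ell$ for the first intrinsic volume of a zonoid and $e$ for twice its center.

\begin{mainthm}\label{thm:A}
Let $X\colon M\to\R^k$ be any $C^1$ random field.
\begin{enumerate}
\item Almost surely $\HH^d(Z^{\ord}\setminus Z^{\reg})=0$, and for every Borel set $A\subset M$
\[
\EE\,\HH^d(Z^{\ord}\cap A)=\int_A\ell(\zeta_X)\,dM .
\]
If $M$ is oriented, $\omega$ is a compactly supported continuous $d$-form and $\ell(\zeta_X)$ is integrable on its support, then
\[
\EE\int_{Z^{\ord}}\omega=\int_M\omega\wedge e(\zeta_X).
\]
\item If $\rho_X(p)<\infty$ for every $p\in M$, then $Z^{\ord}=Z$.
\item In all cases, $Z^{\reg}\setminus Z^{\ord}$ is contained in a deterministic null subset of $M$. Hence $\ell(\zeta_X)\,dM$ is the absolutely continuous part of the measure $A\mapsto\EE\,\HH^d(Z^{\reg}\cap A)$. In particular, the formula
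\[
\EE\,\HH^d(Z^{\reg}\cap A)=\int_A\ell(\zeta_X)\,dM
\]
holds for all Borel $A$ if and only if its left side vanishes on null sets.
\end{enumerate}
\end{mainthm}

The condition in (3) is clearly necessary for any formula of this type, so no hypothesis is left to weaken. The condition in (2) is easy to test. It holds if each $X(p)$ has a density that is bounded near $0$, however the bound depends on $p$.

\subsubsection{The pull-back and wedge properties}
A density defined almost everywhere on $M$ says nothing about a given submanifold of lower dimension. The pointwise definition \eqref{eq:zeta} turns out to be the correct one on all submanifolds at once.

\begin{mainthm}[Pull-back property]\label{thm:B}
Let $X\colon M\to\R^k$ be any $C^1$ random field, and let $\f\colon S\to M$ be any $C^1$ map from a Riemannian manifold of dimension $n\ge k$. Then
\[
\zeta_{X\circ\f}(q)=d_q\f^*\,\zeta_X(\f(q))\qquad\text{for almost every }q\in S .
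\]
If $\rho_X$ is finite on $\f(S)$, then for every Borel set $A\subset S$
\[
\EE\,\HH^{n-k}(\f^{-1}(Z)\cap A)=\int_A\ell\big(d_q\f^*\,\zeta_X(\f(q))\big)\,dS(q).
\]
\end{mainthm}

Call $X$ \emph{tame} if $\PP\{|X(p)|\le\eps\}=O(\eps^k)$ as $\eps\to0$ for each fixed $p$. A tame field has finite $\rho_X$. Tameness is preserved by pull-backs, independent pairs and finite mixtures.

\begin{mainthm}[Wedge property]\label{thm:C}
Let $X_i\colon M\to\R^{k_i}$, $i=1,2$, be any two independent $C^1$ random fields with $k_1+k_2\le m$. Then
\[
\zeta_{(X_1,X_2)}=\zeta_{X_1}\wedge\zeta_{X_2}\qquad\text{almost everywhere on }M .
\]
If both fields are tame, their zero sets satisfy, for every Borel set $A\subset M$,
\[
\EE\,\HH^{m-k_1-k_2}(Z_1\cap Z_2\cap A)=\int_A\ell(\zeta_{X_1}\wedge\zeta_{X_2})\,dM .
\]
\end{mainthm}

Neither theorem assumes transversality. In exchange for the generality, our sections are only Borel, and the identities between them hold almost everywhere rather than everywhere.

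\subsubsection{When the first jet suffices}
The zonoid \eqref{eq:classical} involves only the law of the jet $(X(p),d_pX)$. In general no such expression can count the zeros. Example~\ref{ex:gauss} gives a smooth stationary process that never vanishes, although $(X(t),X'(t))$ is a standard Gaussian vector.

Let $\lambda_{p,\eps}$ be the image of $\nu_{p,\eps}$ under $f\mapsto d_pf$. Let $\lambda_p$ be the largest measure bounded by $\liminf_{\eps\to0}\lambda_{p,\eps}$ on open sets, and put
\[
\zeta_X^{\jet}(p)=\int[0,L^1\wedge\dots\wedge L^k]\,d\lambda_p(L).
\]
This depends only on the law of the jet at $p$. It equals \eqref{eq:classical} whenever $\rho_{X(p)}(x)$ times the conditional law of $d_pX$ given $X(p)=x$ is weakly continuous at $x=0$.

We say that $X$ satisfies (G) at $p$ if, in local coordinates, for all $R,\eta>0$ and every compact set $Q$ of surjective linear maps,
\begin{equation}\tag{G}
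\PP\Big\{|X(p)|\le\eps,\ d_pX\in Q,\ \max_{|v|\le R\eps}\|d_{p+v}X-d_pX\|>\eta\Big\}=o(\eps^k).
\end{equation}
The condition does not depend on the chart. It is a pointwise and weaker form of hypothesis (g) of \cite[Theorem 11.2.1]{AT}.

\begin{mainthm}\label{thm:D}
Let $M$ be smooth and suppose that $\rho_X(p)<\infty$ for every $p$. Then, for every Borel set $A$,
\begin{equation}\label{eq:jetineq}
\EE\,\HH^d(Z\cap A)\le\int_A\ell(\zeta^{\jet}_X)\,dM .
\end{equation}
\begin{enumerate}
\item Assume one of the following:
\begin{enumerate}
\item $X$ is $C^2$ and $p\mapsto\EE\{\|d_pX\|^k+\|\nabla^2_pX\|^k\}$ is locally integrable;
\item $X$ satisfies \emph{(G)} at almost every point.
\end{enumerate}
Then equality holds in \eqref{eq:jetineq} for every open $A$. Moreover, $\zeta_X=\zeta_X^{\jet}$ almost everywhere on each open set on which the expected volume is locally finite.
\item Conversely, if $\lambda_{p,\eps}$ converges weakly and $\ell(\zeta_X(p))=\ell(\zeta_X^{\jet}(p))<\infty$, then $X$ satisfies \emph{(G)} at $p$.
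\item For all $m\ge k$, statement \emph{(1)} becomes false if the exponent $k$ in \emph{(a)} is replaced by any $q\in(0,k)$.
\end{enumerate}
\end{mainthm}

Thus, for fields with continuous jet laws and locally finite expected volume, (G) is necessary and sufficient for the classical formula. Criterion (a) gives that formula without any knowledge of conditional laws on $\F$.

\subsubsection{Comment on the proofs}
The usual approach passes from almost every level to the level $0$ by continuity. We stay at the level $0$. In a small open subset of $\F$ all maps are close to one linear map near $p$. There, the event $|X(p)|\le\eps$ is comparable to the event that a zero lies in a small ellipsoid around $p$. The windows therefore differentiate the expected counting measure.

Conditioning through windows goes back to Kac and Slepian \cite{KS}, and its link with Palm measures is developed in \cite{Za}. Lebesgue's differentiation theorem was applied to the expected counting measure by Stecconi \cite{St}, under continuity hypotheses. Reductions to the case $m=k$ appear in \cite{MS} and \cite{AAL}. For degenerate zeros we borrow the elongated boxes of \cite{AAL}, and replace their local time argument by the differentiation of a random Frostman measure.

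\subsection{Other results}
Theorem~\ref{thm:alpha} is a version of Theorems~\ref{thm:A} and~\ref{thm:B} with arbitrary Borel weights. Corollary~\ref{cor:other} extends to tame fields the mixed volume formula of \cite{MS}, the two inequalities derived from it, and the Crofton formula for curves.

\subsection{Structure of the paper}
Sections~\ref{sec:not}--\ref{sec:section} set up the definitions. Section~\ref{sec:alpha} proves the weighted formula, from which Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} are deduced in Section~\ref{sec:main}. Theorem~\ref{thm:D} is proved in Section~\ref{sec:jet}, except for its last part, which is among the examples of Section~\ref{sec:ex}.

\section{Notations}\label{sec:not}
\begin{itemize}
\item Manifolds are second countable and have no boundary. Except in Theorem~\ref{thm:D}, they need only be of class $C^1$, with a continuous metric. A \emph{null set} is a set of zero volume, and $\HH^d$ is the Hausdorff measure.
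\item The space $\F$ carries the topology of uniform convergence of $f$ and $df$ on compact sets. It is Polish, and $(p,f)\mapsto d_pf$ is continuous. We fix a countable base $\U$ of $\F$. A $C^1$ random field is a random element of $\F$, defined on a complete probability space, and $[X]$ is its law.
\item We write $J_pf=\|d_pf^1\wedge\dots\wedge d_pf^k\|$ and $Z^{\reg}(f)=\{p: f(p)=0,\ J_pf>0\}$. If $M$ is oriented, a form $\omega$ is positive on $Z^{\reg}(f)$ when $\omega\wedge df^1\wedge\dots\wedge df^k$ is positive. Integrals of forms over a zero set are taken over its regular part.
\item $|E|$ is the Lebesgue measure of $E\subset\R^n$.
\end{itemize}

We use the following form of the differentiation theorem \cite[Theorems 7.14 and 7.15]{Ru}. Let $\mu=\theta\,dx+\mu^s$ be the Lebesgue decomposition of a finite measure on $\R^n$, and let $E$ be a bounded Borel neighbourhood of $0$. Then
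\begin{equation}\label{eq:diff}
\lim_{r\to0}\frac{\mu(x+rE)}{|rE|}=
\begin{cases}\theta(x)&\text{for Lebesgue-almost every }x,\\ +\infty&\text{for $\mu^s$-almost every }x.\end{cases}
\end{equation}

\section{Zonoids and lower limits of measures}

\subsection{Zonoids}
Let $\nu$ be a $\sigma$-finite measure and $v$ a $\nu$-integrable map into a Euclidean space. The zonoid $K=\int[0,v]\,d\nu$ is the convex body with support function $u\mapsto\int\max\{0,\langle u,v\rangle\}\,d\nu$. It satisfies
\[
\ell(K)=\int\|v\|\,d\nu,\qquad e(K)=\int v\,d\nu,\qquad T(K)=\int[0,Tv]\,d\nu\quad\text{for $T$ linear}.
\]
In an exterior algebra one also has
\begin{equation}\label{eq:wedgezon}
\int[0,v_1]\,d\nu_1\wedge\int[0,v_2]\,d\nu_2=\int[0,v_1\wedge v_2]\,d(\nu_1\otimes\nu_2).
\end{equation}
These facts are in \cite{BBLM} and \cite[Section 3]{MS} for probability measures. The general case follows by rescaling, because $K$ depends only on the image of $\|v\|\nu$ under $v/\|v\|$.

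When $\int\|v\|\,d\nu=\infty$, the symbol $\int[0,v]\,d\nu$ stands for this image measure on the unit sphere. Its length is $+\infty$, and linear images and wedge products are defined by the formulas above.

\subsection{Lower limits of measures}
Let $(\mu_\eps)_{\eps>0}$ be finite Borel measures on a Polish space $E$. Put $\tau(U)=\liminf_{\eps\to0}\mu_\eps(U)$ for $U$ open, and let $O$ be the union of the open sets on which $\tau$ is finite.

\begin{lemma}\label{lem:liminf}
There is a largest Borel measure $\mu$ such that $\mu\le\tau$ on open sets. We call it the \emph{lower limit} of $(\mu_\eps)$. It has the following properties.
\begin{enumerate}
\item If $h\ge0$ is lower semicontinuous, then $\int h\,d\mu\le\liminf\int h\,d\mu_\eps$.
\item If $h\ge0$ is continuous and $h\mu_\eps$ converges weakly to a finite measure $\sigma$ with $\sigma\{h=0\}=0$, then $h\mu=\sigma$.
\item Suppose that the family depends on a parameter $t$, and that $t\mapsto\tau_t(U)$ is measurable for every open $U$. Then $\{(t,x):x\in O_t\}$ is measurable, and so is $t\mapsto\int_{O_t}\alpha(t,x)\,d\mu_t(x)$ for every measurable $\alpha\ge0$.
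\end{enumerate}
\end{lemma}

\begin{proof}
We use Carath\'eodory's construction:
\begin{equation}\label{eq:cara}
\mu(B)=\inf\Big\{\sum_{i=1}^\infty\tau(U_i):\ U_i\text{ open},\ B\subset\bigcup_iU_i\Big\}.
\end{equation}
This is an outer measure. If $B$ and $B'$ are at positive distance, they lie in disjoint open sets $G$ and $G'$. Since $\tau(U\cap G)+\tau(U\cap G')\le\tau(U)$ for every open $U$, we get $\mu(B)+\mu(B')\le\mu(B\cup B')$. So $\mu$ is a metric outer measure and restricts to a Borel measure. By \eqref{eq:cara}, it is bounded by $\tau$ on open sets and dominates every measure with this property.

(1) Write $\int h\,d\mu=\int_0^\infty\mu\{h>s\}\,ds$ and apply Fatou's lemma.

(2) Applying (1) to $uh$, with $u\ge0$ bounded and continuous, gives $h\mu\le\sigma$. For $U$ open, the function $w=\one_{U\cap\{h>0\}}/h$ is lower semicontinuous. Hence
\[
\int w\,d\sigma\le\liminf\int wh\,d\mu_\eps\le\tau(U).
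\]
By maximality, $\sigma/h\le\mu$.

(3) The set in question is the union of the sets $\{t:\tau_t(U)<\infty\}\times U$ over a countable base. So it suffices to fix $U$, assume $\tau_t(U)<\infty$ for all $t$, and show that $t\mapsto\mu_t(B)$ is measurable for Borel $B\subset U$.

Embed $U$ as a $G_\delta$ subset of a compact metric space $\bar U$. Let $\bar\mu_t$ be the lower limit of the measures $\mu_{t,\eps}|_U$, regarded as measures on $\bar U$. It is finite, and by \eqref{eq:cara} it agrees with $\mu_t$ on subsets of $U$. For compact $K\subset\bar U$, the infimum defining $\bar\mu_t(K)$ can be taken over finite covers by finite unions of basic open sets. There are countably many such covers, so $t\mapsto\bar\mu_t(K)$ is measurable. Dynkin's lemma extends this to all Borel sets.
\end{proof}

\section{The zonoid section}\label{sec:section}

\begin{definition}
For a $C^1$ random field $X$, let $O\subset M\times\F$ be the set of ordinary pairs and $O_p\subset\F$ its section at $p$. The measure $\nu_p$ is the restriction to $O_p$ of the lower limit of the windows \eqref{eq:window}. The \emph{zonoid section} $\zeta_X$ is given by \eqref{eq:zeta}.
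\end{definition}

The probability in \eqref{eq:window} is Borel in $p$ and right-continuous in $\eps$. So $\tau_p(U)$ can be computed along rational $\eps$ and is Borel in $p$. By Lemma~\ref{lem:liminf}(3), the set $O$ is Borel and integrals against $\nu_p$ are Borel functions of $p$.

The measure $\nu_p$ is locally finite on the open set $O_p$. If $\rho_X(p)<\infty$, then $O_p=\F$ and $\nu_p$ has mass at most $\rho_X(p)$. Finally,
\begin{equation}\label{eq:length}
\ell(\zeta_X(p))=\int_\F J_pf\,d\nu_p(f).
\end{equation}

\section{The Alpha formula}\label{sec:alpha}

In this section $X$ is any $C^1$ random field and $\f\colon S\to M$ is any $C^1$ map, with $n=\dim S\ge k$. We write $g_f=f\circ\f$. For $q\in S$, the symbols $\nu_{q,\eps}$, $\tau_q$, $\nu_q$ and $O_q$ denote the corresponding objects at $\f(q)$; they all live on $\F$. We put $O_\f=\{(q,f):f\in O_q\}$.

\begin{theorem}[Alpha formula]\label{thm:alpha}
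The following statements hold.
\begin{enumerate}
\item Almost surely, $\HH^{n-k}\{q:\ g_X(q)=0,\ J_qg_X=0,\ (q,X)\in O_\f\}=0$.
\item There is a Borel null set $N\subset S$ such that $(q,f)\in O_\f$ whenever $q\notin N$ and $J_qg_f>0$.
\item For every Borel function $\alpha\colon S\times\F\to[0,\infty]$,
\begin{equation}\label{eq:alpha}
\EE\int_{g_X^{-1}(0)}(\one_{O_\f}\alpha)(q,X)\,d\HH^{n-k}(q)=\int_S\int_\F\alpha(q,f)\,J_qg_f\,d\nu_q(f)\,dS(q).
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{Isolated regular zeros}
Assume first that $S$ is an open subset of $\R^k$, and let
\[
\Omega=\{(x,f)\in S\times\F:\ \det d_xg_f\ne0\},
\]
with sections $\Omega_x\subset\F$.

Let $0<\eta\le\frac12$ and $A\in GL_k(\R)$. Let $B\subset S$ be an open ball and $U\in\U$. We call $B\times U$ an \emph{$\eta$-flat box} with matrix $A$ if
\[
\|d_xg_f\,A^{-1}-I\|\le\eta\qquad\text{for all }(x,f)\in B\times U.
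\]
Such a box is contained in $\Omega$. For every $\eta$, each point of $\Omega$ lies in arbitrarily small $\eta$-flat boxes with $A$ and $B$ rational. The boxes with rational $A$, $B$ and $\eta$ form a countable family.

\begin{lemma}\label{lem:box}
In an $\eta$-flat box, each $g_f$ with $f\in U$ has at most one zero $\xi(f)\in B$. For a Borel set $W\subset U$, let
\[
m_W(\cdot)=\PP\{X\in W,\ \xi(X)\text{ exists and lies in }\cdot\,\},
\]
and let $E=\{v:|Av|\le1\}$. Then, for $x\in B$ and $\eps$ small enough,
\begin{equation}\label{eq:sandwich}
m_W\Big(x+\frac{\eps}{1+\eta}E\Big)\le b_k\eps^k\,\nu_{x,\eps}(W)\le m_W\Big(x+\frac{\eps}{1-\eta}E\Big).
\end{equation}
\end{lemma}

\begin{proof}
For $z,z'\in B$, integration along the segment gives
\[
|g_f(z)-g_f(z')-A(z-z')|\le\eta\,|A(z-z')|.
\]
So $g_f$ is injective on $B$, and $|g_f(x)|\le(1+\eta)|A(x-\xi(f))|$ when $\xi(f)$ exists. This proves the first inequality.

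Suppose that $|g_f(x)|\le\eps$ and $x+2\eps E\subset B$. The map $z\mapsto z-A^{-1}g_f(z)$ is an $\eta$-contraction for the norm $|A\,\cdot|$, and it sends $x+\frac{\eps}{1-\eta}E$ into itself. Its fixed point is a zero of $g_f$. This proves the second inequality.
\end{proof}

The same argument shows that $\xi$ is continuous on an open subset of $U$. Covering $\Omega$ by countably many boxes, we see that
\[
C(\alpha)=\EE\sum_{x\in Z^{\reg}(g_X)}\alpha(x,X)
\]
defines a Borel measure on $\Omega$. Each flat box has measure at most $1$.

\begin{proposition}\label{prop:zero}
On $\Omega$ we have $\one_{O_\f}\,C=|\det d_xg_f|\,d\nu_x(f)\,dx$. Moreover, for almost every $x$,
\begin{equation}\label{eq:upper}
\limsup_{\eps\to0}\nu_{x,\eps}(K)\le\nu_x(K)\qquad\text{for all compact }K\subset\Omega_x .
\end{equation}
\end{proposition}

\begin{proof}
The measure $C$ is $\sigma$-finite. Disintegrate an equivalent finite measure over $S$ and take the Lebesgue decomposition of its marginal. This gives
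\[
C=|\det d_xg_f|\,d\pi_x(f)\,dx+C^s,
\]
where $\pi_x$ is a measure on $\Omega_x$ and $C^s$ is carried by $N_0\times\F$ for a null set $N_0$.

\emph{Step 1: comparison in a box.} Take an $\eta$-flat box and a Borel set $W\subset U$. The singular part of $m_W$ is $C^s(\cdot\times W)$, and its absolutely continuous part has density $\int_W|\det d_xg_f|\,d\pi_x$. We have $|E|=b_k/|\det A|$, and on the box
\[
(1-\eta)^k\le|\det d_xg_f|/|\det A|\le(1+\eta)^k.
\]
Put $c_\eta=\big(\frac{1+\eta}{1-\eta}\big)^k$. By \eqref{eq:sandwich} and \eqref{eq:diff}, for almost every $x\in B$,
\begin{equation}\label{eq:twosided}
c_\eta^{-1}\pi_x(W)\le\liminf_{\eps\to0}\nu_{x,\eps}(W)\le\limsup_{\eps\to0}\nu_{x,\eps}(W)\le c_\eta\,\pi_x(W)<\infty .
\end{equation}
They also give
\begin{equation}\label{eq:singular}
\tau_x(U)=\infty\qquad\text{for $C^s(\cdot\times U)$-almost every }x\in B .
\end{equation}

\emph{Step 2: identification of $\pi_x$.} For almost every $x$, the bounds \eqref{eq:twosided} hold simultaneously for all rational boxes with $x\in B$ and all $W\subset U$ in the countable algebra generated by $\U$. Fix such an $x$. Then $\Omega_x\subset O_x$, and $\pi_x$ is locally finite on $\Omega_x$.

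Let $K\subset\Omega_x$ be compact, let $G\supset K$ be open and let $\eta\le\frac12$ be rational. Cover $K$ by finitely many sets $U_i\subset G$, each belonging to a rational $\eta$-flat box $B_i\times U_i$ with $x\in B_i$. Summing \eqref{eq:twosided} over the disjoint sets $U_i\setminus\bigcup_{j<i}U_j$, we obtain \eqref{eq:twosided} for the open set $W=\bigcup_iU_i$. Since $K\subset W\subset G$,
\[
\pi_x(K)\le c_\eta\,\tau_x(G),\qquad
\max\Big\{\nu_x(K),\ \limsup_{\eps\to0}\nu_{x,\eps}(K)\Big\}\le c_\eta\,\pi_x(G).
\]
Let $\eta\to0$. By inner regularity, the first bound gives $\pi_x\le\tau_x$ on open sets, so $\pi_x\le\nu_x$ by maximality. Letting $G$ decrease to $K$ in the second gives $\nu_x(K)\le\pi_x(K)$ and $\limsup\nu_{x,\eps}(K)\le\pi_x(K)$. Thus $\pi_x=\nu_x$ on $\Omega_x$, and \eqref{eq:upper} holds.

\emph{Step 3: the singular part.} The set $O_\f\cap\Omega$ is the union, over rational flat boxes, of the sets $\{x\in B:\tau_x(U)<\infty\}\times U$. Each of them is $C^s$-null by \eqref{eq:singular}. Since $\Omega_x\subset O_x$ for almost every $x$, the restriction of $C$ to $O_\f$ is exactly $C-C^s$.
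\end{proof}

\subsection{Regular zeros in any dimension}
We now prove (2), and (3) for weights $\alpha$ that vanish where $J_qg_f=0$. Both claims are local on $S$. In a chart, $J_qg_f>0$ means that one of the $k\times k$ minors of $d_qg_f$ is nonzero. So we may write $q=(y,x)\in\R^{n-k}\times\R^k$ and work on the open set $\Omega'$ of pairs $(q,f)$ for which $\partial_xg_f(q)$ is invertible.

Cover $\Omega'$ by countably many products $B'\times B\times U$ on which $\|\partial_xg_f\,A^{-1}-I\|\le\frac12$ for some $A$. For each $y\in B'$, the set $B\times U$ is a flat box for the map $\f(y,\cdot)$. By \eqref{eq:twosided}, the Borel set $\{q\in B'\times B:\tau_q(U)=\infty\}$ has null slices, so it is null. The union of these sets is the set $N$ of (2).

Write $dS=w(q)\,dy\,dx$. Where $\partial_xg_f$ is invertible, the zero set of $g_f$ is locally a $C^1$ graph over $y$. Its volume element is $w\,J_qg_f\,|\det\partial_xg_f|^{-1}dy$. Therefore, for $\alpha$ vanishing outside $\Omega'$,
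\[
\int_{g_f^{-1}(0)}\one_{O_\f}\alpha\,d\HH^{n-k}=\int\sum_{x:\,g_f(y,x)=0}\one_{O_\f}\,\alpha\,\frac{w\,J_qg_f}{|\det\partial_xg_f|}\ dy .
\]
The sum is Borel in $(y,f)$, because in each product $B'\times B\times U$ the zero depends continuously on $(y,f)$. Take expectations and apply Proposition~\ref{prop:zero} to $\f(y,\cdot)$ for each $y$. The measure $\nu_q$ depends only on the point $\f(q)$, and not on the slice used to reach it. The determinants cancel and we obtain \eqref{eq:alpha}.

\subsection{Degenerate zeros}
It remains to prove (1), which also extends (3) to all weights. We may assume that $S$ is open in $\R^n$. Put $s=n-k$, fix $U\in\U$, and consider the Borel set
\[
\Sigma=\{(q,f)\in S\times U:\ g_f(q)=0,\ \operatorname{rank}d_qg_f<k,\ \tau_q(U)<\infty\}.
\]
Since $\U$ is countable, it suffices to show that $\HH^s(\Sigma_X)=0$ almost surely, where $\Sigma_f\subset S$ is the section at $f$.

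\emph{Step 1: a random Frostman measure.} Consider the pairs $(f,\sigma)$, with $\sigma$ a probability measure on $S$, such that $\sigma(\Sigma_f)=1$ and, for some $L$,
\begin{equation}\label{eq:frostman}
\sigma(\bar B(z,r))\le Lr^s\qquad\text{for all }z\text{ and all }r>0 .
\end{equation}
They form a Borel set \cite[Theorem 17.25]{Ke}, whose projection to $\F$ is analytic. By Frostman's lemma \cite[Theorem 8.8]{Mattila}, the projection contains every $f$ with $\HH^s(\Sigma_f)>0$. For $s=0$ a Dirac mass does the job.

Suppose, for a contradiction, that the projection has positive probability. The Jankov-von Neumann theorem \cite[Theorem 18.1]{Ke} gives a universally measurable selection $f\mapsto\sigma_f$. On some Borel set $W$ of positive probability, this selection is Borel and satisfies \eqref{eq:frostman} with a single constant $L$. The measure
\[
\Pi=\one_W(f)\,d\sigma_f(q)\,d[X](f)
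\]
is finite, nonzero and carried by $\Sigma$. Choose a compact set $\mathcal K\subset\Sigma$ with $\Pi(\mathcal K)>0$, and let $\Lambda$ bound $\|d_qg_f\|$ on $\mathcal K$.

Let $\mu=\theta\,dq+\mu^s$ be the marginal of $\Pi|_{\mathcal K}$ on $S$. Redefine $\theta$ to be $+\infty$ on a null set carrying $\mu^s$. Then $\theta(q)>0$ and $\tau_q(U)<\infty$ for $\mu$-almost every $q$.

\emph{Step 2: elongated boxes.} Fix $\eta\in(0,1)$. Split $\mathcal K$ into finitely many Borel pieces $\mathcal K_i$ such that $\|d_\xi g_f-A_i\|\le\eta$ for $(\xi,f)\in\mathcal K_i$, where $\|A_i\|\le\Lambda$ and $\operatorname{rank}A_i<k$. Let $\mu_i$ be the marginal of $\Pi|_{\mathcal K_i}$. Choose a subspace $V_i\subset\ker A_i$ of dimension $s+1$, and set
\[
E_i=\{v+v':\ v\in V_i,\ v'\in V_i^\perp,\ |v|\le1,\ |v'|\le\eta\}.
\]
Then $|E_i|=b_{s+1}b_{k-1}\eta^{k-1}$ and $E_i\subset\bar B(0,2)$.

By compactness of $\mathcal K$, there is $r_0>0$ such that $|g_f(q)-d_\xi g_f(q-\xi)|\le\eta|q-\xi|$ whenever $(\xi,f)\in\mathcal K$ and $|q-\xi|\le2r_0$. So if $r\le r_0$, $(\xi,f)\in\mathcal K_i$ and $\xi\in q+rE_i$, then
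\[
|g_f(q)|\le|A_i(q-\xi)|+2\eta|q-\xi|\le(\Lambda+4)\eta r .
\]
The pieces $\mathcal K_i$ are disjoint, so \eqref{eq:frostman} yields
\begin{equation}\label{eq:boxes}
\sum_i\mu_i(q+rE_i)\le L(2r)^s\ \PP\{X\in U,\ |g_X(q)|\le(\Lambda+4)\eta r\}.
\end{equation}

\emph{Step 3: differentiation.} Apply \eqref{eq:diff} to each $\mu_i$. The densities of the $\mu_i$ add up to that of $\mu$, and their singular parts add up to $\mu^s$. Hence
\[
\liminf_{r\to0}\sum_i\frac{\mu_i(q+rE_i)}{|rE_i|}\ge\theta(q)\qquad\text{for $\mu$-almost every }q .
\]
Taking $\eps=(\Lambda+4)\eta r$ in \eqref{eq:boxes}, we conclude that for $\mu$-almost every $q$
\[
\tau_q(U)\ge\frac{b_{s+1}b_{k-1}\,\eta^{k-1}\,\theta(q)}{2^sL\,b_k(\Lambda+4)^k\eta^k}=\frac{c\,\theta(q)}{\eta},
\]
where $c>0$ does not depend on $\eta$. Letting $\eta\to0$ along a sequence gives $\tau_q(U)=\infty$ for $\mu$-almost every $q$. This contradiction completes the proof of Theorem~\ref{thm:alpha}.\qed

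\section{Main results}\label{sec:main}

\subsection{Expected volume and current}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply Theorem~\ref{thm:alpha} with $\f$ the identity. Its part (1) is the first claim, and the weight $\alpha=\one_A(p)$ gives the volume formula by \eqref{eq:length}.

For the current, let $\Omega_M$ be the volume form. Put $\alpha=0$ where $J_pf=0$, and elsewhere define $\alpha$ by
\[
\alpha(p,f)\,J_pf\ \Omega_M=\omega\wedge d_pf^1\wedge\dots\wedge d_pf^k .
\]
Then $|\alpha|\le\|\omega\|$, and on $Z^{\reg}(f)$ the form $\omega$ is $\alpha$ times the volume form. Apply \eqref{eq:alpha} to the positive and negative parts of $\alpha$. Both integrals are finite, and their difference is $\int_M\omega\wedge e(\zeta_X)$.

Part (2) holds because $\tau_p(\F)=\rho_X(p)$. For part (3), Theorem~\ref{thm:alpha}(2) gives $Z^{\reg}\setminus Z^{\ord}\subset N$. So in the identity
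\[
\EE\,\HH^d(Z^{\reg}\cap A)=\int_A\ell(\zeta_X)\,dM+\EE\,\HH^d\big((Z^{\reg}\setminus Z^{\ord})\cap A\big)
\]
the last term is a measure carried by the null set $N$.
\end{proof}

\subsection{The pull-back and wedge properties}
Both properties follow from a uniqueness statement.

\begin{lemma}\label{lem:unique}
Let $(\kappa_p)_{p\in M}$ be a measurable family of measures on $\F$ and let $N'\subset M$ be a Borel null set. Suppose that, for all Borel $\alpha\ge0$ vanishing on $N'\times\F$,
\[
\EE\int_{Z^{\reg}}\alpha(p,X)\,d\HH^d(p)=\int_M\int_\F\alpha\,d\kappa_p\,dM .
\]
Then $\kappa_p=J_p\nu_p$ for almost every $p$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:alpha}, the measures $d\kappa_p\,dM$ and $J_pf\,d\nu_p\,dM$ agree outside $(N\cup N')\times\F$, hence everywhere. The second is $\sigma$-finite, since $\nu_p(U)\le\tau_p(U)$. The claim is then the uniqueness of disintegrations.
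\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Regard $X\circ\f$ as a random field on $S$, with its own measures $\nu_q^{X\circ\f}$ on $C^1(S,\R^k)$. Use Theorem~\ref{thm:alpha}(2) and (3) with weights of the form $\alpha(q,f\circ\f)$. They show that the image of $J_q(f\circ\f)\,d\nu_{\f(q)}(f)$ under $f\mapsto f\circ\f$ satisfies the hypothesis of Lemma~\ref{lem:unique} for this field. So it equals $J_q\nu_q^{X\circ\f}$ for almost every $q$.

The identity between zonoids now follows from the chain rule. The second claim follows from Theorem~\ref{thm:A}, because $\rho_{X\circ\f}=\rho_X\circ\f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\nu_p^i$ be the measures of $X_i$, and let $N_i\subset M$ be the null set given by Theorem~\ref{thm:alpha}(2) for $X_i$ and the identity map. Let $\alpha(p,f_1,f_2)\ge0$ be Borel and vanish for $p\in N_1\cup N_2$. At a regular zero $p\notin N_1\cup N_2$ of $(f_1,f_2)$, each pair $(p,f_i)$ is ordinary for $X_i$.

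Fix $f_2$ and consider the $C^1$ submanifold $S=Z^{\reg}(f_2)$. Then $Z^{\reg}(f_1,f_2)=Z^{\reg}(f_1|_S)$, and on $S$ we have $J_p(f_1,f_2)=J_p(f_1|_S)\,J_pf_2$. Theorem~\ref{thm:alpha}, for $X_1$ and the inclusion of $S$, gives
\[
\EE\int_{Z^{\reg}(X_1,f_2)}\alpha(p,X_1,f_2)\,d\HH^{m-k_1-k_2}=\int_{Z^{\reg}(f_2)}\beta(p,f_2)\,d\HH^{m-k_2},
\]
where
\[
\beta(p,f_2)=\int\alpha(p,f_1,f_2)\,\frac{J_p(f_1,f_2)}{J_pf_2}\,d\nu_p^1(f_1),
\]
and $\beta=0$ where $J_pf_2=0$. The function $\beta$ is Borel by Lemma~\ref{lem:liminf}(3). Here it matters that one family $\nu^1_p$ serves for every $S$.

Now integrate over $f_2$ and apply Theorem~\ref{thm:alpha} to $X_2$ with the weight $\beta$. By independence,
\[
\EE\int_{Z^{\reg}(X_1,X_2)}\alpha\,d\HH^{m-k_1-k_2}=\int_M\iint\alpha\,J_p(f_1,f_2)\,d\nu_p^1\,d\nu_p^2\,dM .
\]
Lemma~\ref{lem:unique} and \eqref{eq:wedgezon} give the first claim. If both fields are tame, then so is $(X_1,X_2)$, and Theorem~\ref{thm:A} gives the second.
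\end{proof}

\subsection{Mixed volumes and the Crofton formula}

\begin{corollary}\label{cor:other}
Let $X_1,\dots,X_m$ be independent tame scalar fields with zero sets $Z_i$.
\begin{enumerate}
\item If each $\ell(\zeta_{X_i})$ is finite almost everywhere, then for every Borel set $A$
\[
\EE\,\#(Z_1\cap\dots\cap Z_m\cap A)=m!\int_A\operatorname{MV}(\zeta_{X_1},\dots,\zeta_{X_m})\,dM,
\]
where $\operatorname{MV}$ is the mixed volume. The Alexandrov-Fenchel and Brunn-Minkowski inequalities for intersection densities \cite[Theorems D and E]{MS} hold almost everywhere for such fields.
\item For every $C^1$ curve $\gamma\colon(0,1)\to M$,
\[
\EE\,\#\gamma^{-1}(Z_1)=\int_0^1F_{\gamma(t)}(\dot\gamma(t))\,dt,\qquad\text{where}\quad F_p(v)=\int|d_pf(v)|\,d\nu^{X_1}_p(f).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), iterate Theorem~\ref{thm:C} and use the identity $\ell(K_1\wedge\dots\wedge K_m)=m!\operatorname{MV}(K_1,\dots,K_m)$ of \cite[Theorem 5.1]{BBLM}. By Lemma~\ref{lem:unique}, the zonoid section of a mixture of two fields is almost everywhere the corresponding Minkowski combination. The two inequalities are therefore the classical ones for convex bodies, applied at each point. Part (2) is Theorem~\ref{thm:B} with $\f=\gamma$.
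\end{proof}

\section{The first jet}\label{sec:jet}

In this section $\rho_X$ is finite everywhere, so $\nu_p$ and $\lambda_p$ are finite measures. Both depend measurably on $p$, by Lemma~\ref{lem:liminf}(3) in local coordinates. Let $\lambda'_p$ be the image of $\nu_p$ under $f\mapsto d_pf$. This map is continuous, so the maximality of $\lambda_p$ gives
\begin{equation}\label{eq:lambda}
\lambda'_p\le\lambda_p .
\end{equation}
Together with Theorem~\ref{thm:A}, this proves \eqref{eq:jetineq}.

\subsection{A Taylor estimate in probability}

\begin{lemma}\label{lem:taylor}
Let $Y$ be a $C^2$ random field on an open set $V\subset\R^k$. Let $H=\|D^2Y\|$ and assume that $\EE\int_VH^k<\infty$. Put
\[
T_x(r)=\max_{|v|\le r}|Y(x+v)-Y(x)-d_xY(v)| .
\]
Then, for almost every $x\in V$ and every $\eta>0$, we have $\PP\{T_x(r)>\eta r\}=o(r^k)$ as $r\to0$.
\end{lemma}

\begin{proof}
Constants $C$ and $c$ depend only on $k$. Take first $x=0$ and $r=1$, and let $\bar D$ be the mean of $dY$ over the unit ball $B$. The Morrey and Sobolev-Poincar\'e inequalities give
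\[
\max_{|v|\le1}|Y(v)-Y(0)-\bar Dv|\le C\|dY-\bar D\|_{L^{2k}(B)}\le C\|H\|_{L^k(B)} .
\]
By \cite[Lemma 7.16]{GT}, we also have $\|d_0Y-\bar D\|\le C\int_BH(z)|z|^{1-k}dz$. By Jensen's inequality and the bound $|z|^{1-k}\ge1$ on $B$, it follows that $T_0(1)^k\le C\int_BH^k|z|^{1-k}dz$. Rescaling, we get
\[
T_x(r)^k\le Cr^{2k}\,\mathcal M_r(H^k)(x),\qquad\text{where}\quad \mathcal M_rh(x)=\frac1r\int_{|z|\le r}h(x+z)\,|z|^{1-k}dz .
\]
So $T_x(r)>\eta r$ forces $\mathcal M_r(H^k)(x)>c\,\eta^kr^{-k}$.

Fix an integer $j$. The function $H^k\one_{H\le j}$ contributes at most $Cj^k$ to $\mathcal M_r(H^k)$, which is less than half of the threshold when $r$ is small. Put $h_j=\EE\{H^k\one_{H>j}\}\in L^1(V)$. Markov's inequality gives, for small $r$,
\[
\PP\{T_x(r)>\eta r\}\le C\eta^{-k}r^k\,\mathcal M_rh_j(x).
\]
Up to the factor $kb_k$, the quantity $\mathcal M_rh_j(x)$ is an average of the means of $h_j$ over balls centered at $x$ of radius at most $r$. So it tends to $kb_kh_j(x)$ for almost every $x$. Finally, $h_j\to0$ almost everywhere as $j\to\infty$.
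\end{proof}

\subsection{Proof of Theorem~\ref{thm:D}(1)}
If the left side of \eqref{eq:jetineq} is infinite for an open set $A$, then so is the right side. It is therefore enough to show that $\lambda_p=\lambda_p'$ on surjective maps, for almost every $p$ in a small coordinate cube $V$ with $\EE\,\HH^d(Z\cap V)<\infty$.

Split the coordinates as $p=(y,x)\in\R^d\times\R^k$, and let $\mathcal I$ be the set of $k\times m$ matrices whose $x$-block is invertible. There are finitely many splittings, so it suffices to prove $\lambda_p=\lambda'_p$ on $\mathcal I$. The set of $p$ where this fails is Borel. By Fubini's theorem, we may work on almost every slice $\{y\}\times\R^k$.

\emph{Step 1: choice of the slice.} Write $Y=X(y,\cdot)$. By Theorem~\ref{thm:alpha}, the expected number of zeros of $Y$ in $V$ is $\iint|\det\partial_xf|\,d\nu_p\,dx$. Its integral in $y$ is at most a constant times $\int_V\ell(\zeta_X)\,dM<\infty$. So for almost every $y$ this expected number is finite.

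Moreover, for almost every $y$ and almost every $x$, the following holds for all compact $Q\subset\mathcal I$ and all $R>0$:
\begin{equation}\label{eq:flat}
\PP\{|X(p)|\le\eps,\ d_pX\in Q,\ T_x(R\eps)>\eps\}=o(\eps^k).
\end{equation}
Under (a), this follows from Fubini's theorem and Lemma~\ref{lem:taylor}. Under (b), it follows from (G) with $\eta=1/R$. Fix a $y$ with these properties.

\emph{Step 2: small values produce zeros.} Given $Q$, choose $R$ so that the inverses of the $x$-blocks in $Q$ have norm at most $R/2$. Suppose that $|X(p)|\le\eps$, $d_pX\in Q$ and $T_x(R\eps)\le\eps$. Then the map
\[
v\longmapsto v-(d_xY)^{-1}Y(x+v)
\]
sends $\bar B(0,R\eps)$ into itself. By Brouwer's theorem, $Y$ has a zero in $\bar B(x,R\eps)$.

\emph{Step 3: no mass escapes from compact sets.} Choose increasing compact sets $K_j\subset\F$ with $\PP\{X\in K_j\}\to1$. Define measures on the slice by
\[
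m_j(B)=\EE\big\{\one_{X\notin K_j}\,\#(Y^{-1}(0)\cap B)\big\}.
\]
They are finite and decreasing, and their masses tend to $0$. So the densities $\theta_j$ of their absolutely continuous parts tend to $0$ almost everywhere. By Step 2 and \eqref{eq:flat},
\[
\lambda_{p,\eps}(Q)\le\nu_{p,\eps}\big(K_j\cap\{f:d_pf\in Q\}\big)+\frac{m_j(\bar B(x,R\eps))}{b_k\eps^k}+o(1).
\]
Apply \eqref{eq:upper} to the first term and \eqref{eq:diff} to the second. For almost every $x$, simultaneously for all $Q$ and $j$,
\[
\limsup_{\eps\to0}\lambda_{p,\eps}(Q)\le\lambda'_p(Q)+R^k\theta_j(x).
\]
Letting $j\to\infty$ removes the last term. If $Q'\subset\mathcal I$ is a compact neighbourhood of $Q$, we get
\[
\lambda_p(Q)\le\liminf_{\eps\to0}\lambda_{p,\eps}(\operatorname{int}Q')\le\lambda'_p(Q').
\]
Let $Q'$ decrease to $Q$. Then $\lambda_p\le\lambda'_p$ on $\mathcal I$, and \eqref{eq:lambda} gives equality.\qed

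\subsection{Proof of Theorem~\ref{thm:D}(2)}
By Lemma~\ref{lem:liminf}(2), the weak limit of $\lambda_{p,\eps}$ is $\lambda_p$. Since the two lengths are equal and finite, \eqref{eq:lambda} shows that $\lambda_p=\lambda_p'$ on surjective maps.

Let $\psi\ge\one_Q$ be continuous, with compact support in the set of surjective maps, and put $\Psi(f)=\psi(d_pf)$. Then $\int\Psi\,d\nu_{p,\eps}\to\int\Psi\,d\nu_p$. The sets
\[
G_\delta=\Big\{f:\ \max_{|v|\le\delta}\|d_{p+v}f-d_pf\|<\eta\Big\}
\]
are open and increase to $\F$ as $\delta\downarrow0$. Applying Lemma~\ref{lem:liminf}(1) to $\Psi\one_{G_\delta}$ and subtracting, we find
\[
\limsup_{\eps\to0}\int_{\F\setminus G_\delta}\Psi\,d\nu_{p,\eps}\le\int_{\F\setminus G_\delta}\Psi\,d\nu_p .
\]
The right side tends to $0$ with $\delta$. When $R\eps\le\delta$, the probability in (G) is at most $b_k\eps^k$ times the integral on the left. This proves (G).\qed

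\section{Examples}\label{sec:ex}

\subsection{Zeros that are not ordinary}
\begin{example}
Let $X(t)=t-\xi$ on $\R$, where $\xi$ has the Cantor law. Then $\rho_X=0$ outside a null set, so $\ell(\zeta_X)=0$ almost everywhere, although $X$ has one zero. Thus ``every $p$'' cannot be replaced by ``almost every $p$'' in Theorem~\ref{thm:A}(2).

Next let $X(t)=(t-\xi)^3$, with $\xi$ uniform on $(0,1)$. There are no regular zeros, so again $\ell(\zeta_X)=0$ almost everywhere. Here the expected counting measure of $Z$ is absolutely continuous and nonzero. Thus $Z^{\reg}$ cannot be replaced by $Z$ in Theorem~\ref{thm:A}(3).
\end{example}

\subsection{Gaussian jets and no zeros}
\begin{example}\label{ex:gauss}
Let $\gamma$ be the standard Gaussian density on $\R$. Take a smooth partition of unity $(\chi_j)$ on $\R\setminus\{0\}$ such that each $I_j=\{\chi_j>0\}$ is an interval with compact closure in $\R\setminus\{0\}$. The potential $V_j=-\log(\chi_j\gamma)$ is smooth on $I_j$ and tends to $+\infty$ at both ends.

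Draw $(j,x_0,v_0)$ with density $\chi_j(x_0)\gamma(x_0)\gamma(v_0)$, and solve
\[
X''=-V_j'(X),\qquad X(0)=x_0,\quad X'(0)=v_0 .
\]
By conservation of energy, the solution is global and stays in $I_j$. By Liouville's theorem, the flow preserves $e^{-V_j(x)-v^2/2}\,dx\,dv$. So $X$ is a smooth stationary process, and $(X(t),X'(t))$ has density
\[
\sum_j\chi_j(x)\gamma(x)\gamma(v)=\gamma(x)\gamma(v)\qquad(x\neq0).
\]
The classical Kac-Rice density is $1/\pi$, but $X$ has no zeros.
\end{example}

\subsection{Sharpness of the exponent}
\begin{proof}[Proof of Theorem~\ref{thm:D}(3)]
Let $M=\R^m$ and $0<q<k$. Choose $t\in(0,1]$ with $q(1+t)<k$. For $u,y\in\R^k$ put
\[
G(u)=(\sin u_1,\dots,\sin u_k),\qquad s(y)=\frac{|y|^{1+t}}{4\sqrt k}.
\]
Let $Y$ be uniform in the unit ball of $\R^k$, and let $U$ be independent and uniform on $(\R/2\pi\mathbb Z)^k$. Define
\[
X(p)=Y+s(Y)\,G(U_p),\qquad U_p=U+\frac{(p_1,\dots,p_k)}{s(Y)} .
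\]
This field is smooth. It has no zeros, since $|X(p)-Y|\le|Y|^{1+t}/4<|Y|$. Its differential is bounded and $\|\nabla^2X\|\le C/s(Y)$. Since $q(1+t)<k$, both have finite moments of order $q$, uniformly in $p$.

For each $p$, the pair $(Y,U_p)$ has the law of $(Y,U)$. For fixed $u$, the map $y\mapsto y+s(y)G(u)$ fixes $0$. Its differential is within $\frac12$ of the identity on the unit ball, and is the identity at $0$. So it is a $C^1$ diffeomorphism onto its image. With respect to Lebesgue measure times the law of $U$, the pair $(X(p),U_p)$ therefore has a density that is continuous near $x=0$ and equals $1/b_k$ at $x=0$.

As $d_pX$ is a continuous function of $U_p$, the conditional law of the jet is continuous at the level $0$. Moreover $J_pX=\prod_i|\cos (U_p)_i|$, so that
\[
\rho_X(p)=\frac1{b_k},\qquad\ell(\zeta_X^{\jet}(p))=\frac1{b_k}\Big(\frac2\pi\Big)^k>0 .
\]
Hence \eqref{eq:jetineq} is strict for every nonempty open set $A$.
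\end{proof}

\appendix
\section{Comparison with earlier hypotheses}\label{app}

\begin{proposition}\label{prop:compare}
Fix $p\in M$. Suppose that $X(p)$ has a density $\rho_{X(p)}$ near $0$ which is continuous at $0$. Let $\mu(p,x)$ be a regular conditional law of $X$ given $X(p)=x$. Assume that one of the following is weakly continuous at $x=0$, as a family of finite measures on $\F$:
\[
\mu(p,x)\qquad\text{or}\qquad\rho_{X(p)}(x)\,J_p\,\mu(p,x).
\]
Then $\rho_X(p)=\rho_{X(p)}(0)<\infty$ and $J_p\nu_p=\rho_{X(p)}(0)\,J_p\,\mu(p,0)$. In particular, $\zeta_X(p)$ is given by \eqref{eq:classical}.
\end{proposition}

\begin{proof}
The window $\nu_{p,\eps}$ is the average of $\rho_{X(p)}(x)\mu(p,x)$ over $|x|\le\eps$. Apply Lemma~\ref{lem:liminf}(2), with $h=1$ in the first case and $h=J_p$ in the second.
\end{proof}

If the hypothesis of the proposition holds at each $p$, then Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:alpha} hold for the whole zero set, with the classical conditional expectations. No relation between different points $p$ is required.

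\subsection{The z-KROK hypotheses}
A z-KROK field satisfies the second alternative at every point, so Theorem~\ref{thm:A} contains the formulas of \cite[Theorem A]{MS}. The continuity of the section, also asserted there, is the part that uses continuity in $p$. In \cite[Remark 5.5]{MS} the authors expect that continuity of the product $\rho_{X(p)}J_p\,\mu(p,x)$, with a local bound on the conditional Jacobian, should be enough. The proposition confirms this for the expectation formulas, without the local bound.

\subsection{The theorem of Armentano, Aza\"is and Le\'on}
The hypotheses of \cite[Theorem 2.1]{AAL} imply the first alternative. So their locally uniform bound on the density can be dropped, and continuity is needed at the single level $0$ only. Theorem~\ref{thm:A} itself needs no continuity. Their Bulinskaya-type lemma \cite[Proposition 2.1]{AAL} assumes a bound on $\int\rho_{X(p)}(x)\,dp$ near $x=0$. That assumption and the pointwise finiteness of $\rho_X$ do not imply each other.

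\subsection{Hypothesis (g) of Adler and Taylor}
Apart from $C^1$ regularity, the only hypothesis of \cite[Theorem 11.2.1]{AT} that goes beyond the law of the jet at one point is (g), a bound in probability on the modulus of continuity of the differential. Its role is questioned in \cite[Appendix A]{MS}. Example~\ref{ex:gauss} shows that it cannot simply be omitted, and Theorem~\ref{thm:D} identifies (G) as the part of it that is needed.

\end{document}
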